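\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{demma}{Discharging-Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Planar graphs with $\Delta\ge 32$ are acyclically edge $(\Delta+2)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge coloring is acyclic if no cycle uses only two colors. The acyclic edge coloring conjecture (AECC) asserts that $\Delta+2$ colors suffice for every graph of maximum degree $\Delta$. For planar graphs, Shu and Lin proved the bound $\Delta+5$, and a theorem of Cranston implies the conjecture when $\Delta\ge 4.2\cdot10^{14}$. We prove the conjecture for all planar graphs with $\Delta\ge32$, and the bound $\Delta+4$ for all planar graphs with $\Delta\ge21$. The proof has two steps. We first show by discharging that no planar graph has five specified local properties, and then show by recoloring that a smallest counterexample has all five.
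\end{abstract}

\section{Introduction}

Graphs are finite and simple, except for one auxiliary triangulation. An \emph{acyclic edge $k$-coloring} of a graph $G$ is a proper edge coloring with colors $1,\dots,k$ that has no bichromatic cycle. The least $k$ for which one exists is the \emph{acyclic chromatic index} $a'(G)$. We write $\Delta$ for the maximum degree of $G$. The following conjecture is due to Fiam\v{c}\'{\i}k \cite{F} and to Alon, Sudakov and Zaks \cite{ASZ}.

\begin{conjecture}[AECC]
Every graph $G$ satisfies $a'(G)\le\Delta+2$.
\end{conjecture}

The AECC is known for $\Delta\le4$ \cite{BC,SWMW,WMSW}. For general graphs, Alon, McDiarmid and Reed \cite{AMR} gave the first bound linear in $\Delta$. Its coefficient has been lowered many times, for instance to $4$ by Esperet and Parreau \cite{EP}; see \cite{KLS} for a recent improvement.

For planar graphs, the additive bound $\Delta+12$ of Basavaraju et al.\ \cite{BCCHM} was followed by $\Delta+10$ \cite{GHY}, $\Delta+7$ \cite{WSW}, $\Delta+6$ \cite{WZ16}, and the bound $\Delta+5$ of Shu and Lin \cite{SL}. The AECC holds for planar graphs under various restrictions on short cycles, for example when no two triangles intersect \cite{SLM}. Without such restrictions, Cranston \cite{C} proved $a'(G)\le\max\{\Delta,\,4.2\cdot10^{14}\}$. We prove the following two theorems.

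\begin{theorem}\label{thm1}
If $G$ is planar, then $a'(G)\le\max\{\Delta+2,\,34\}$. In particular, the AECC holds for planar graphs with $\Delta\ge32$.
\end{theorem}

\begin{theorem}\label{thm2}
If $G$ is planar, then $a'(G)\le\max\{\Delta+4,\,25\}$.
\end{theorem}

Thus the bound of \cite{SL} is improved for every $\Delta\ge21$. We do not improve it for $5\le\Delta\le20$, and we do not settle the AECC for planar graphs with $5\le\Delta\le31$.

Several ingredients come from earlier work. As in \cite{SL}, we delete the $2$-vertices before discharging, and we use bichromatic paths to force neighbors of large degree. The analysis of such paths and the exchange of two colors at a vertex go back to \cite{BC,BCCHM}. Our properties ($A_1$) and ($A_3$) extend or adapt lemmas of Wang and Zhang \cite{WZ14}, and for Theorem~\ref{thm2} we quote one lemma from \cite{WZ16}. Cranston \cite{C} bounded the number of small vertices that depend on a single large neighbor. Our main tools, ($A_2$) and ($A_4$), are much sharper bounds of this kind, which remain useful when many $2$-vertices are present.

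Section 2 lists the five properties and shows that they are incompatible. Section 3 verifies them in a smallest counterexample. Section 4 contains concluding remarks.

\section{Notations and the five local properties}

Throughout, we fix integers $c$ and $k$ such that
\[
c=2\text{ and }k\ge34,\qquad\text{or}\qquad c=4\text{ and }k\ge25 .
\]
In this section $G$ is a planar graph of minimum degree at least $2$. We write $a^+=\max\{a,0\}$.

\subsection{Definitions and notations}

Let $N_G(v)$ and $d_G(v)$ be the neighborhood and the degree of $v$ in $G$. A \emph{$2$-vertex} is a vertex with $d_G=2$. A vertex is \emph{marked} if it is adjacent to a $2$-vertex. Let $h(v)$ be the number of neighbors of $v$ that are not $2$-vertices. The first property is the following.

\begin{description}
\item[($A_1$)] Every $2$-vertex lies in a triangle. For every marked vertex $p$ there is an integer $t\ge0$ such that at least $\max\{c+2,\,t+c+1\}$ neighbors $w$ of $p$ satisfy
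\[
d_G(w)\ge\max\{c+2,\ k+1-h(p)-t\},
\]
and $c+2$ of these satisfy $h(w)\ge k-h(p)-t$.
\end{description}

Assume ($A_1$), and let $H$ be obtained from $G$ by deleting all $2$-vertices. Marked vertices have $h\ge c+2$, so $H$ has minimum degree at least $3$.

Consider a loopless plane multigraph $T$ that contains $H$ as a spanning subgraph and has only triangular faces. The edges of $H$ are \emph{real} and the other edges of $T$ are \emph{fake}. We write $d(v)$ for the degree in $T$. A vertex of $T$ is
\begin{itemize}\itemsep0pt
\item \emph{heavy} if it is marked or $d(v)\ge12$, and \emph{light} otherwise;
\item \emph{small} if it is light and $d(v)\le5$;
\item \emph{giant} if $d(v)\ge24$.
\end{itemize}
An unmarked vertex has $d_G\le d$. Hence a vertex with $d_G\ge12$ is heavy, and a vertex with $d_G\ge6$ is not small.

We choose $T$ with no parallel edges between two light vertices and, subject to this, with as few edges between light vertices as possible. A simple triangulation shows that there is a candidate. The choice ensures:
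\begin{description}
\item[(T)] If an edge $uv$ joins light vertices and lies on faces $uvx$ and $uvp$ with $x\ne p$ and $x$ heavy, then $uv$ is real.
\end{description}
Indeed, a fake edge $uv$ could be replaced by an edge $xp$, and all heavy vertices would stay heavy.

In the rest of this section, neighbors are taken in $T$ and counted with multiplicity. For $i\in\{3,4,5\}$, an \emph{$i$-vertex} is a small vertex with $d=i$. All edges at a $3$-vertex are real. Let $n_i(v)$ be the number of $i$-vertices joined to $v$ by a real edge, and let $b(v)$ be the number of neighbors of $v$ that are not small.

A marked vertex $p$ is \emph{poor} if $d(p)\le11$ and $b(p)\le5$. By ($A_1$) there are no poor vertices when $c=4$. Let $c=2$ and let $p$ be poor. In ($A_1$) we have $t\le h(p)-3\le8$, so $t+3$ neighbors of $p$ have $d_G\ge16$. Hence $t\le2$, and $p$ has four real neighbors with $h\ge21$. We fix four such neighbors and call them the \emph{anchors} of $p$. The four real edges to the anchors divide the other edges around $p$ into four \emph{gaps}. If a gap consists of a single edge $pw$ with $w$ small, then $w$ is \emph{pinched} at $p$.

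A small vertex is \emph{generous} if it has at least three heavy neighbors and is not a pinched $4$-vertex.

A pair $(v,x)$ is \emph{sparse} if $v$ is small, $x\in N_G(v)$, and at most $25$ edges of $G$ have an end in $U=N_G(v)\sm\{x\}$. For such a pair put
\[
m=\sum_{u\in U}\bigl(|N_G(u)\sm\{v,x\}|-c-1\bigr)^+ .
\]
Let $n$ be the number of vertices $w\in N_G(x)\sm U$ with $3\le d_G(w)\le4$ if $c=2$, and with $3\le d_G(w)\le5$ if $c=4$.

\subsection{Structural properties}

\begin{description}
\item[($A_2$)] Every sparse pair $(v,x)$ satisfies the following.
\begin{itemize}\itemsep0pt
\item[(a)] If $U$ contains a light vertex, then $d_G(x)\ge16$, and $x$ is giant when $c=2$.
\item[(b)] If $c=2$, then $n\le m+2$ and $h(x)\ge30-m+n$. If $c=4$, then $n\le m+1$ and $h(x)\ge20-m+n$.
\item[(c)] If some $u\in U$ is small, then $c=2$. If this $u$ is adjacent to $x$ in $T$, then $u$ is generous.
\end{itemize}

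\item[($A_3$)] If a $3$-vertex $v$ has a light neighbor $u$ with $d(u)\le c+3$, then $d(u)=c+3$ and all other neighbors of $u$ are heavy.

\item[($A_4$)] Let $c=2$. Suppose a $3$-vertex has a light neighbor of degree $j\ge6$ and two heavy neighbors. These can be named $x,y$ so that one of the following holds.
\begin{itemize}\itemsep0pt
\item[(a)] Both $z\in\{x,y\}$ satisfy $n_3(z)\le d(z)+j-19$ and $2d(z)\ge36-j$.
\item[(b)] $x$ is giant, and either $j\ge8$ or $y$ is giant.
\item[(c)] $j\le7$, $d(x)\ge36-j$, and one of the following holds:
\begin{itemize}\itemsep0pt
\item[(c1)] $n_3(x)\le j-3$;
\item[(c2)] $d(y)\ge15$, and $n_3(y)\le2d(y)-30$ if $j=6$;
\item[(c3)] for some integer $e$ with $0\le e\le j-5$,
\[
d(x)\ge37-j+e\quad\text{and}\quad 2n_3(x)+n_4(x)\le d(y)+b(y)+3e-4 .
\]
\end{itemize}
\end{itemize}

\item[($A_5$)] Suppose a $4$-vertex $v$ has four real neighbors $u,p,x,y$, where $u$ is small, $p$ is light with $d(p)\le7$, and $x,y$ are heavy. Then $c=2$, and the following hold.
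\begin{itemize}\itemsep0pt
\item[(a)] Let the cyclic order be $u,x,p,y$. Then $u$ is generous or both $x,y$ are giant. If $p$ is small, then $u$ or $p$ is generous.
\item[(b)] Let the cyclic order be $u,x,y,p$. Then $u$ is generous or one of $x,y$ is giant. If $p$ is small and $u$ is a $4$-vertex with neighbors $v,x,w,p$, then $y$ or $w$ is giant.
\end{itemize}
\end{description}

\begin{theorem}\label{thm3}
No planar graph of minimum degree at least $2$ has all the properties {\rm($A_1$)--($A_5$)}.
\end{theorem}

\subsection{Discharging to show contradictions}

Suppose $G$ has all five properties. Give each vertex $v$ of $T$ the charge $d(v)-6$. By Euler's formula the total is $-12$. We move charge in two rounds so that every vertex ends with nonnegative charge.

Put $\rho(w)=\frac12$ if $w$ is heavy, and $\rho(w)=1-6/d(w)$ if $w$ is light and not small. The first round has four rules.

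\begin{description}\itemsep0pt
\item[(R1)] In each face containing a small vertex, each non-small vertex $w$ sends $\rho(w)$, divided equally among the small vertices of the face. As an exception, if $v$ is pinched at $w$, then $w$ sends only $\frac14$ in each of the two faces of that gap.
\item[(R2)] For each empty gap of a poor vertex $p$, each of the two anchors bounding it sends $\frac14$ to $p$.
\item[(R3)] Each generous vertex sends $\frac12$ to each adjacent $4$-vertex and $5$-vertex.
\item[(R4)] In the situation of ($A_3$), $u$ sends to $v$ a further $\frac32$ if $c=2$, and a further $\frac57$ if $c=4$.
\end{description}

Let $\sigma(v)$ be the charge of $v$ after this round. If $\sigma(v)<0$, we call $v$ \emph{needy}, with \emph{deficit} $-\sigma(v)$.

\begin{demma}\label{d1}
Every heavy vertex $w$ has $\sigma(w)\ge\max\{0,\,d(w)/2-6\}$, and $\sigma(w)\ge b(w)-6$ unless $w$ is an anchor. Every needy vertex is small. A needy $3$-vertex has no light neighbor of degree at most $c+3$. A needy $4$-vertex has at most two heavy neighbors, and a needy $5$-vertex has at most one.
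\end{demma}

\begin{proof}
A heavy vertex sends at most $\frac12$ per face. Unless it is an anchor, it sends charge only to small neighbors, at most $1$ to each. This proves the first sentence, except for $\sigma(p)\ge0$ when $p$ is poor.

Divide the initial charge of a poor vertex $p$ by allotting $g-\frac12$ to each gap with $g$ edges. If $g=0$, then (R2) supplies the missing $\frac12$. If $g=1$, then $p$ sends at most $\frac12$ in the gap. If $g\ge2$, it sends at most $(g+1)/2\le g-\frac12$.

A light non-small vertex $w$ sends at most $d(w)-6$ by (R1). In (R4), the vertex $v$ receives $3$ in total. If $c=4$, then $u$ has degree $7$ and sends $1$ in total. If $c=2$, then $u$ has degree $5$, receives at least $2\cdot\frac34+2\cdot\frac12=\frac52$, and sends $\frac32$.

A small vertex receives at least $\frac12$ from each heavy neighbor. This suffices for a $5$-vertex with exactly two heavy neighbors, and for any other generous $5$-vertex with at most one small neighbor. A generous $5$-vertex with two small neighbors receives at least $\frac34+\frac34+\frac12=2$ and sends $1$.

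A $4$-vertex with at least three heavy neighbors receives at least $2$. If it sends anything, it is not pinched, receives $\frac52$, and sends $\frac12$.
\end{proof}

\begin{demma}\label{d2}
No $5$-vertex is needy. If a needy $4$-vertex $v$ has at most one heavy neighbor, then it has exactly one, say $x$. Moreover $(v,x)$ is sparse, the deficit of $v$ is at most $1$, and each of the two neighbors of $v$ next to $x$ is non-small or generous.
\end{demma}

\begin{proof}
Let $v$ be a needy $4$- or $5$-vertex with at most one heavy neighbor. Let $x$ be the heavy neighbor if there is one, and a neighbor of largest degree otherwise. Let $S$ be the degree sum of the other neighbors.

Suppose $d(v)=4$ and $S\ge28$. Then no neighbor is small and $\rho(x)\ge\frac25$. So $v$ receives at least $\frac2{11}(S-18)+\frac45>2$, a contradiction.

Suppose $d(v)=5$ and $S\ge29$. Write $\rho(x)=1-6/X$. Every other non-small neighbor $w$ has $\rho(w)\ge(d(w)-6)/X$. If some neighbor is small, then $\sum_{w\ne x}(d(w)-6)^+\ge6$, so $v$ receives at least $6/X+\rho(x)=1$. If none is small, it receives at least $2(5/X+\rho(x))\ge1$. Again this is a contradiction.

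The neighbors other than $x$ are light and lie on a path, so at most $S-(d(v)-2)\le25$ edges meet them. If $vx$ is fake, then $(v,x')$ is sparse for every $x'\in N_G(v)$, contrary to ($A_2$a). Hence $(v,x)$ is sparse, and $x$ is heavy by ($A_2$a).

By (T), the two neighbors next to $x$ lie in $U$. By ($A_2$c), each is non-small or generous. Thus (R3) and the charge sent by $x$ give $v$ at least $1$.
\end{proof}

We call a needy $4$-vertex \emph{single} or \emph{double} according to its number of heavy neighbors. A \emph{corner} at $x$ is a pair consisting of $x$ and an incident face.

\begin{demma}\label{d3}
Double vertices exist only if $c=2$. Each double vertex $v$ can be assigned one or two corners at giant real neighbors, in faces containing $v$, so that $\frac14$ per corner covers its deficit. No corner is assigned twice, and no assigned corner lies in a face containing a $3$-vertex or a single vertex.
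\end{demma}

\begin{proof}
Let $x,y$ be the heavy neighbors of $v$. Since $v$ is needy, it has a small neighbor $u$. Let $p$ be the fourth neighbor. If $p$ is not small, (R1) gives $v$ the amount $\frac32+2\rho(p)$ in the order $u,x,p,y$, and $\frac74+\frac32\rho(p)$ in the order $u,x,y,p$. If $p$ is small, the amounts are $1$ and $\frac32$. Hence $d(p)\le7$.

At most one edge at $v$ is fake, and by (T) it leads to a heavy vertex. Suppose there is one, and let $z$ be the real heavy neighbor. Then $(v,z)$ is sparse. By ($A_2$), $c=2$, $z$ is giant, and each small neighbor next to $z$ is generous. As $v$ is needy, the order is $u,x,y,p$ and $p$ is not small. We assign the corner at $z$ in the face $vxy$.

Now let all four edges be real, so that ($A_5$) applies and $c=2$.

\emph{Order $u,x,p,y$.} If both $u,p$ are small, exactly one is generous, and we name it $p$. In either case $u$ is not generous and the deficit is at most $\frac12$. Both $x,y$ are giant. We assign the corner at $x$ in $vxp$ and the corner at $y$ in $vyp$.

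\emph{Order $u,x,y,p$.} Neither $u$ nor $p$ is generous, so $x$ or $y$ is giant. We assign the corners of the face $vxy$ that are at giants. This suffices unless $p$ is small and only one of $x,y$ is giant. In that case, by symmetry, let $x$ be the giant; we also assign the corner at $x$ in $vxu$.

Only this last corner can lie in a face with a second needy vertex, namely $u$. By ($A_3$), no $3$-vertex is adjacent to $v$. By Discharging-Lemma~\ref{d2}, $u$ is not single, since $v$ is not generous. If $u$ is double, with neighbors $v,x,w,p$, then $w$ is giant by ($A_5$b). So this corner is not assigned to $u$.
\end{proof}

By ($A_3$), no two $3$-vertices are adjacent. Hence $n_3(w)\le d(w)/2$ for every $w$. In the second round, heavy vertices pay all deficits.

\begin{demma}\label{d4}
If $c=2$, the deficits can be paid so that each heavy vertex $x$ pays at most $\sigma(x)$.
\end{demma}

\begin{proof}
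For a heavy vertex $z$ with $n_3(z)>0$, put
\begin{equation}\label{eq:eps}
\eps(z)=\min\Bigl\{\frac12,\frac{\sigma(z)}{n_3(z)}\Bigr\}\ \ge\ \min\Bigl\{\frac12,\,1-\frac{12}{d(z)}\Bigr\}.
\end{equation}
The payments are as follows.
\begin{itemize}\itemsep0pt
\item A double vertex gets $\frac14$ from each corner assigned to it.
\item A single vertex gets its deficit from its heavy neighbor, which is giant by ($A_2$a).
\item A needy $3$-vertex $v$ with two light neighbors gets its deficit from its third neighbor $x$. Here $(v,x)$ is sparse, so $x$ is giant.
\item A needy $3$-vertex with three heavy neighbors is pinched and has deficit $\frac12$. It gets $\frac14$ from each of the two anchors.
\item A needy $3$-vertex with exactly one light neighbor, of degree $j$, has deficit $12/j-1$. If ($A_4$a) holds, $x$ and $y$ pay half each. Otherwise, if $j\ge8$, then $x$ pays everything. If $j\le7$, then $y$ pays $\eps(y)$ and $x$ pays the rest.
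\end{itemize}

A non-giant $z$ pays only $3$-vertices, and we claim that it pays at most $\eps(z)$ to each. For an anchor, $\frac14\le\eps(z)$ by \eqref{eq:eps}. Under ($A_4$a),
\[
\frac{\sigma(z)}{n_3(z)}\ge\frac{d(z)-12}{2(d(z)+j-19)} .
\]
For $j\le7$ this is at least $\frac12$. For $j=8,9,10,11$ we have $d(z)\ge14,14,13,13$, so it is at least $\frac13,\frac14,\frac18,\frac1{10}$, respectively. In each case it is at least $6/j-\frac12$. This proves the claim, and settles non-giants.

Let $x$ be giant, put $d=d(x)$, and let $D$ be its largest payment. Assign to each $3$-vertex and each single vertex paid by $x$ both of its corners at $x$. By Discharging-Lemma~\ref{d3}, different recipients have different corners. If $D\le\frac12$, then $x$ pays at most $d/4\le d/2-6$. So assume $D>\frac12$.

\medskip\noindent\textbf{Case 1.} \emph{$D$ is paid to a $3$-vertex $v$ with light neighbors of degrees $j,j'$.}

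Here $6\le j,j'\le11$ and $2D-1=24/j+24/j'-5$. Put $s=j+j'$. For the pair $(v,x)$ we have $m\le s-10$. So ($A_2$b) gives $n\le s-8$ and $d\ge40-s+n$. There are at most $n$ recipients, and it suffices to show that $n(2D-1)\le28-s$.

If $s\le18$, convexity gives $2D-1\le(30-s)/(s-6)$, and $(s-8)(30-s)\le(28-s)(s-6)$. If $s\ge19$, then $2D-1\le\frac2{11}$, $n\le14$ and $28-s\ge6$.

\medskip
In the remaining cases $D\le1$.

\medskip\noindent\textbf{Case 2.} \emph{Some single vertex $v$ gets more than $\frac12$ from $x$.}

The two neighbors of $v$ next to $x$ are not both small, since otherwise $v$ would already have received $\frac32$. So each non-small light neighbor $w$ sent $v$ at least $\frac32\rho(w)$. Together these sent less than $\frac12$, which gives $\sum_w(d(w)-6)\le2$.

Therefore $m\le1+1+2+2=6$ for the pair $(v,x)$, and so $n\le8$ and $d\ge24+n$. The only possible recipient in $U$ is the neighbor opposite to $x$. Hence $x$ pays at most $n+1\le6+n/2\le d/2-6$.

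\medskip\noindent\textbf{Case 3.} \emph{Neither case applies.}

Every $4$-vertex gets at most $\frac14$ per corner, and $D=12/j-1-\eps(y)$ is paid under ($A_4$c). The total payment $P$ of $x$ satisfies
\begin{align}
P&\le Dd/2,\label{p1}\\
P&\le d/4+(D-\tfrac12)\,n_3(x),\label{p2}\\
P&\le(1-D)d/2+(D-\tfrac12)\bigl(2n_3(x)+n_4(x)\bigr).\label{p3}
\end{align}
For \eqref{p3}, count $(1-D)/2$ for each corner of a recipient. The right side then allows $D$ for a $3$-vertex, $\frac12$ for a $4$-vertex with two corners, and $D/2\ge\frac14$ for a $4$-vertex with one corner.

Since $d\ge36-j$, inequality \eqref{p1} gives $P\le d/2-6$ if $j=6$ and $D\le\frac35$, or if $j=7$ and $D\le\frac47$. So we may assume $\eps(y)<\frac25$ if $j=6$, and $\eps(y)<\frac17$ if $j=7$. By \eqref{eq:eps}, $d(y)\le19$ and $d(y)\le13$, respectively. In particular $y$ is not an anchor, so
\begin{equation}\label{eq:b}
b(y)\le6+\sigma(y)\le6+\eps(y)\,d(y)/2 .
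\end{equation}

Alternative (c2) is now impossible. This is immediate for $j=7$, and for $j=6$ it would give
\[
\frac{\sigma(y)}{n_3(y)}\ge\frac{d(y)-12}{4d(y)-60}\ge\frac7{16}.
\]
Under (c1), inequality \eqref{p2} suffices, because $3\cdot\frac12\le\frac{30}4-6$ and $4\cdot\frac3{14}\le\frac{29}4-6$.

Under (c3), put $W=2n_3(x)+n_4(x)$. By \eqref{p3} it suffices to prove
\begin{equation}\label{eq:goal}
(D-\tfrac12)W+6\le Dd/2 .
\end{equation}
If $j=7$, then $b(y)\le6$ by \eqref{eq:b}. So $W\le21$, $d\ge30$ and $D\le\frac57$, and \eqref{eq:goal} follows.

If $j=6$, then $\eps(y)=1-D$. By \eqref{eq:eps} and \eqref{eq:b}, $d(y)\le12/D$ and $b(y)\le6/D$. Thus $W\le18/D+3e-4$ and $d\ge31+e$. For $e=0$ and $e=1$, \eqref{eq:goal} follows respectively from
\[
19.5D+9/D\ge2\sqrt{175.5}>26,\qquad 17D+9/D\ge2\sqrt{153}>24.5 .\qedhere
\]
\end{proof}

\begin{demma}\label{d5}
If $c=4$, the deficits can be paid so that each heavy vertex $x$ pays at most $\sigma(x)$.
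\end{demma}

\begin{proof}
Call a vertex \emph{strong} if it is marked or has $d\ge16$. A single vertex gets its deficit from its heavy neighbor. A needy $3$-vertex $v$ has a light neighbor, of degree $j\ge8$, and is paid as follows.
\begin{itemize}\itemsep0pt
\item If both other neighbors are strong, each pays the \emph{share} $6/j-\frac12$. This equals $\frac14,\frac16,\frac1{10},\frac1{22}$ for $j=8,9,10,11$.
\item Otherwise one of them, $y$, is unmarked of degree $j'$ with $8\le j'\le15$. If $y$ is heavy, it pays $1-12/j'$. The third neighbor $x$ pays the rest, namely $(12/j+12/j'-2)^+$. The pair $(v,x)$ is sparse, since $j+j'-1\le25$.
\end{itemize}
By ($A_2$a), the vertex $x$ in each of these sparse pairs is strong. So a heavy vertex that is not strong pays at most $\frac d2(1-\frac{12}d)=d/2-6$, where $d$ is its degree.

Suppose $x$ makes a positive payment through a sparse pair $(v,x)$. Choose the pair with the largest such payment $D$. By ($A_2$b,c), at most $n\le m+1$ real edges join $x$ to small vertices. Hence $\sigma(x)\ge b(x)-6\ge h(x)-n-6\ge14-m$. It suffices to show that
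\begin{equation}\label{eq:c4}
(m+1)\max\{D,\tfrac14\}\le14-m .
\end{equation}
As $D\le1$, this holds when $m\le6$.

Let $v$ be single. Its light neighbors sent it less than $1$. If none is small, then $m\le\sum_{w\ne x}(d(w)-6)\le5$. Otherwise, by (T) and ($A_2$c), only the neighbor opposite to $x$ is small. The two neighbors next to $x$ then satisfy $\sum(d(w)-6)\le7$, so $m\le\sum(d(w)-7)^+\le6$.

Let $v$ be a $3$-vertex with $m\ge7$. We have $m\le j+j'-14$. As $D>0$, this gives $m\le10$, and convexity gives $D\le12/(m+6)-\frac12$. Now \eqref{eq:c4} holds for each of $m=7,8,9,10$.

It remains to consider a strong vertex $x$ that pays only shares. Put $d=d(x)$. If $d\ge16$, then $x$ pays at most $d/8\le d/2-6$. So let $x$ be marked with $d\le15$; then $n_3(x)\le7$. If $b(x)\ge8$, then $\frac74\le\sigma(x)$.

Let $b(x)\le7$. By ($A_1$), at least $\max\{6,t+5\}$ of the non-small neighbors of $x$ have $d_G\ge26-d-t$. Thus $t\le2$. Each share is determined by a light non-small vertex next to the recipient around $x$.
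\begin{itemize}\itemsep0pt
\item If $t=2$, then $b(x)=7$ and every share has $j\ge24-d$. The total is at most $\frac76\le\frac32$ when $d=15$, and at most $\frac7{10}\le1$ when $d\le14$.
\item If $t\le1$ and $b(x)=7$, all but at most two shares have $j\ge10$. The total is at most $\frac24+\frac5{10}=1$.
\item If $t\le1$ and $b(x)=6$, every share has $j\ge25-d$. There are no shares when $d\le13$, and the total is at most $\frac7{10}\le d/2-6$ when $d\ge14$.
\end{itemize}
In each case the total is at most $\sigma(x)$.
\end{proof}

By Discharging-Lemmas \ref{d4} and \ref{d5}, every vertex ends with nonnegative charge. This contradiction proves Theorem~\ref{thm3}.

\section{Acyclic edge $k$-coloring}

Suppose some planar graph of maximum degree at most $k-c$ has no acyclic edge $k$-coloring. Let $G$ be one with the fewest edges and no isolated vertices. A pendant edge can always be colored last, so $G$ has minimum degree at least $2$. We show that $G$ satisfies ($A_1$)--($A_5$). This contradicts Theorem~\ref{thm3}, and so proves Theorems \ref{thm1} and \ref{thm2}.

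From now on, neighbors are taken in $G$ unless $T$ is mentioned. A \emph{coloring} is an acyclic edge $k$-coloring of a subgraph. A vertex \emph{sees} the colors on its edges and \emph{misses} the others; it misses at least $c$ colors. The \emph{$a$-neighbor} of $w$ is the other end of the edge of color $a$ at $w$. If $w$ misses one of the colors $a,b$, the \emph{$(a,b)$-path from $w$} is the unique maximal path in these colors starting at $w$.

A color $\gamma$ missed by both ends of an edge $wz$ can be put on $wz$ unless the $(\gamma,\delta)$-path from $w$ ends at $z$, for some color $\delta$ on other edges at both $w$ and $z$.

Given a coloring of $G-v$ and $w\in N_G(v)$, let $C_w$ and $L_w$ be the sets of colors seen and missed by $w$. Thus $|L_w|=k+1-d_G(w)\ge c+1$. This notation always refers to $G-v$, even when some edges at $v$ are colored. For distinct $w,z\in N_G(v)$ and distinct colors $a\in L_w$, $b\in L_z$, we say that \emph{$a$ at $w$ blocks $b$ at $z$} if the $(a,b)$-path from $w$ ends at $z$. This relation is symmetric. A choice of distinct colors from the sets $L_w$ extends the coloring exactly when no chosen color blocks another. We use two facts constantly.
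\begin{description}\itemsep0pt
\item[(B1)] If $a$ at $w$ blocks $b$ at $z$, then $w$ sees $b$, $z$ sees $a$, and the $b$-neighbor of $w$ sees $a$.
\item[(B2)] For fixed $w,a,b$, there is at most one such $z$.
\end{description}

\begin{lemma}\label{moves}
The following hold in any coloring.
\begin{itemize}\itemsep0pt
\item[\rm(a)] Let $xz,xz'$ be colored edges, where $z,z'$ are $2$-vertices whose other edges have the same color $\beta$. If $x$ misses $\gamma\ne\beta$, then one of $xz,xz'$ can be recolored $\gamma$.
\item[\rm(b)] Let $xw,xw'$ have colors $f,f'$, and suppose $x$ misses every other color seen by $w$ or $w'$. Then the colors of these two edges can be exchanged. If $x$ misses $\gamma$ and the $(\gamma,f)$-path from $x$ ended at $u\notin\{w,w'\}$, then afterwards the $(\gamma,f)$-path from $u$ ends at $w$.
\item[\rm(c)] Let $u$ have at most four colored edges, including $uz_1$ and $uz_2$. Suppose $u,z_1,z_2$ all miss $f$, and some $(f,\delta)$-path from $u$ ends outside $\{u,z_1,z_2\}$. Then $uz_1$ or $uz_2$ can be recolored $f$.
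\end{itemize}
\end{lemma}

\begin{proof}
(a) The $(\gamma,\beta)$-path from $x$ cannot end at both $z$ and $z'$.

(b) After the exchange, the only color seen by both ends of $xw$ is that of $xw$ itself, and likewise for $xw'$. So no bichromatic cycle appears. The old path avoided $w'$, which missed $f$, and it loses only its edge $wx$.

(c) The path starting along $uz_i$ stops at $z_i$. Of the at most two other paths, one ends elsewhere. So at most one of the two recolorings is obstructed.
\end{proof}

\begin{lemma}\label{dom}
In a coloring of $G-uv$, suppose $u$ and $v$ have exactly one common color $\beta$, on edges $vx$ and $uw$. Let $F$ be the set of the $k+3-d_G(u)-d_G(v)$ colors missed by both. Then $x\ne w$, both $x$ and $w$ see all of $F$, and at each of them at most one edge with a color in $F$ leads to a $2$-vertex.
\end{lemma}

\begin{proof}
Properness gives $x\ne w$. For each $f\in F$, the $(\beta,f)$-path from $v$ ends at $u$. So $x$ and $w$ see $f$, and their $f$-neighbors see $\beta$. If two such neighbors of $x$ were $2$-vertices, Lemma~\ref{moves}(a) would let us remove some $f\in F$ from $x$. We could then color $uv$ with $f$. The same argument applies to $w$.
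\end{proof}

The next lemma controls the colors on edges to $2$-vertices. Start from a coloring of a subgraph and fix a vertex $y$. A \emph{move} recolors one edge $yw$, where $w$ is a $2$-vertex with both edges colored, so that the result is again a coloring. We may also allow some recolorings of one further edge $yv$, where $v$ has exactly two colored edges.

Let $\mathcal C$ be the set of colorings reachable by moves. An edge at $y$ is \emph{fixed} if it has the same color throughout $\mathcal C$. Let $A$ be the set of colors missed by $y$ in some member of $\mathcal C$.

\begin{lemma}\label{release}
The set $A$ consists of the colors that are not on fixed edges at $y$. Let $yw$ be a fixed edge to a $2$-vertex whose other edge has color $\delta$. Then $\delta$ is the color of a fixed edge $yw^*$. In every member of $\mathcal C$, and for every $\gamma$ missed by $y$, the $(\gamma,\delta)$-path from $y$ ends at $w$. Consequently $w^*$ sees all of $A$, and $w\mapsto w^*$ is injective.
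\end{lemma}

We call $w^*$ the \emph{guard} of $w$.

\begin{proof}
A color is missed by $y$ just before it is put on an edge by a move, and just after it is taken off. This gives the first assertion.

In every member, $y$ misses some $\gamma\ne\delta$. Since $yw$ cannot be recolored $\gamma$, the vertex $y$ sees $\delta$ and the $(\gamma,\delta)$-path from $y$ ends at $w$. Thus $\delta\notin A$, and the argument applies to every missed color. The path passes through $w^*$, whose colors never change, and it has only one other end.
\end{proof}

\subsection{Property ($A_1$)}

Let $v$ be a $2$-vertex with neighbors $p,x$. If $px\notin E(G)$, color $G-v+px$, transfer the color of $px$ to $vx$, and give $vp$ another color missed by $p$. This colors $G$. Hence $px\in E(G)$.

In any coloring of $G-v$, the sets $L_p$ and $L_x$ are disjoint, and every color of $L_x$ blocks every color of $L_p$. In particular $x$ is not a $2$-vertex. Apply Lemma~\ref{release} at $p$ in $G-v$, and let $t$ be the number of fixed edges to $2$-vertices. Then $|A|=k-h(p)-t\ge c+1$, and $L_x$ is the same in all members of $\mathcal C$.

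Each $\gamma\in L_x$ lies on a fixed edge $pw_\gamma$, and both $w_\gamma$ and $x$ see all of $A$. No $w_\gamma$ is $x$. No $w_\gamma$ is a guard, because its paths end at $x$. So at least $\max\{c+2,t+c+1\}$ neighbors of $p$ have degree at least $|A|+1$.

For $f\in A$, the $f$-neighbor of $x$ sees all of $L_x$ in a member where $p$ misses $f$. Hence $h(x)\ge|A|$.

Suppose two edges at $w_\gamma$ with colors in $A$ lead to $2$-vertices. The other edges of these $2$-vertices both have color $\gamma$. Let $\theta$ be a color missed by $w_\gamma$. As $\theta,\gamma\notin A$, no move changes a $(\theta,\gamma)$-path. So, by Lemma~\ref{moves}(a), one of the two edges can be recolored $\theta$ in every member. Let $f$ be its color, and recolor it in a member where $p$ misses $f$. Then $\gamma$ at $x$ no longer blocks $f$ at $p$, a contradiction. Counting also the neighbor $p$, we get $h(w_\gamma)\ge|A|$. This proves ($A_1$).

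We may now fix $T$ and the anchors as in Section 2.1.

\subsection{Property ($A_2$)}

Let $(v,x)$ be sparse and put $r=|U|\le4$. For a coloring of $G-v$, let $M=\bigcap_{u\in U}L_u$. Then $|M|\ge k-25+r$. Hence $|M|\ge r$, and $|M|\ge11$ when $c=2$. For both values of $c$, $|L_u|>r$ for every $u\in U$.

\begin{lemma}\label{target}
In every coloring of $G-v$, for each $\gamma\in L_x$ there is a unique $u\in U$ such that $\gamma$ at $x$ blocks every color of $L_u$ at $u$.
\end{lemma}

\begin{proof}
Suppose $\gamma\in M$. Use $\gamma$ at $x$, other colors of $M$ at $r-1$ vertices of $U$, and any unused color at the last one. By (B1) this colors $G$. So $\gamma\notin M$.

Let $R_u\subseteq M$ be the set of colors not blocked at $u$ by $\gamma$ at $x$. By (B2), any two of these sets cover $M$. If none is empty, Hall's theorem gives distinct representatives, and these color $G$.

So $R_u=\emptyset$ for exactly one $u$, and the other sets equal $M$. If some $f\in L_u$ were not blocked, we could use $f$ at $u$ and colors of $M$ at the other vertices of $U$.
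\end{proof}

Call this vertex $u$ the \emph{target} of $\gamma$. A target satisfies $L_u\cap L_x=\emptyset$, so $L_u\subseteq C_x$ and $L_x\subseteq C_u$. By (B2), a recoloring does not change the target of $\gamma$ if it keeps $\gamma\in L_x$ and keeps the $(\gamma,f_0)$-path from $x$ for some $f_0$ that remains in $M$.

If the coloring comes from one of $G-uv$, with $u\in U$, then the color $\beta$ of $vx$ has target $u$. Indeed, $\beta$ does not block the colors on the other edges at $v$.

\medskip
(a) Let $u\in U$ be light, and take such a coloring. Then $d_G(x)\ge|L_u|+1\ge k-9\ge16$.

Let $c=2$, and suppose the $f$-neighbor $w$ of $x$ is a $2$-vertex for some $f\in L_u$. Its other color is $\beta$, so $xw$ can be recolored in $G-v$ with a color of $L_x\sm\{\beta\}$. The target of $\beta$ is still $u$, but now $f\in L_x\cap L_u$, a contradiction. Hence $h(x)\ge k-9\ge25$.

\medskip
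(b) Fix a coloring of $G-v$. Let $J$ be the set of targets, and put $\lambda=|L_x|$. Call an edge $xw$ of $G-v$ \emph{full} if all vertices of $J$ miss its color. Then $w$ sees all of $L_x$, so $d_G(w)\ge c+2$.

When $c=2$, at most one full edge leads to a vertex of degree $4$ outside $U$. Otherwise we exchange the colors $f,f'$ of two such edges by Lemma~\ref{moves}(b). This preserves the target of each $\gamma\in L_x$, but $\gamma$ no longer blocks $f$ there.

An edge $xw$ that is not full, with $w\notin J$, has a color in $C_u\sm L_x$ for some $u\in J$, and this is not the color of $ux$. So the number of these edges is at most
\[
\sum_{u\in J}\bigl(|N_G(u)\sm\{v,x\}|-\lambda\bigr)\le m-(\lambda-c-1).
\]
Let $q$ be the number of $2$-vertices adjacent to $x$. Put $\eta=1$ if $c=2$ and $\eta=0$ if $c=4$. Allowing for $v$, we obtain
\[
q+n-1-\eta\le m-(\lambda-c-1).
\]
Therefore $n\le m+1+\eta$ and $h(x)=k+1-\lambda-q\ge k-c-1-\eta-m+n$.

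\medskip
(c) Let $u\in U$ be small, and take a coloring in which $u$ is the target of $\beta$. Since $L_x\subseteq C_u$ and $|C_u|\le4$, we have $c=2$.

Suppose $u$ is adjacent to $x$ in $T$. Then $u$ is a $5$-vertex with exactly three neighbors outside $\{v,x\}$, and the edges to them carry the colors of $L_x$. The $\beta$-neighbor of $u$ sees all of $L_u$, so it is heavy.

Suppose the other two are light. They see at most $20$ colors of $L_u$, so both miss some $f\in L_u$. The $(\beta,f)$-path from $u$ ends at $x$, so Lemma~\ref{moves}(c) lets us recolor one of the two edges with $f$. Now $L_x\cap L_u\ne\emptyset$ while $u$ is still the target of $\beta$, a contradiction. Hence $u$ has three heavy neighbors in $T$ and is generous.

\subsection{Properties ($A_3$) and ($A_4$)}

Let $v$ be a $3$-vertex with neighbors $u,x,y$, where $u$ is light and $j=d(u)$. In a coloring of $G-v$, let $u_x,u_y$ be the colors of $ux,uy$ when these edges are in $G$. A pair $(\alpha,\alpha')\in L_x\times L_y$ is \emph{valid} if its colors are distinct and do not block each other. Valid pairs correspond to colorings of $G-uv$. Every color of $L_u\sm\{\alpha,\alpha'\}$ is blocked at $u$ by one color of the pair.

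Suppose $g\in L_y\cap L_u$. Say that $\gamma\in L_x$ \emph{dominates} if it blocks every color of $L_u\sm\{g\}$ at $u$. We have:
\begin{description}\itemsep0pt
\item[(D1)] If $(\gamma,g)$ is valid, then $\gamma$ dominates.
\item[(D2)] If $L_x\cap L_u=\emptyset$ and $L_x\cap L_y\ne\emptyset$, then every color of $L_x$ dominates.
\end{description}
The first holds because $g$ blocks nothing at $u$. For the second, let $\theta\in L_x\cap L_y$. The pair $(\theta,g)$ is valid, so $\theta$ dominates. By (B2), $\theta$ at $y$ blocks no color of $L_u\sm\{g\}$. For every other $\gamma\in L_x$ the pair $(\gamma,\theta)$ is valid, so $\gamma$ dominates.

Also, if $u_y\in L_x$, then $(u_y,g)$ is valid, because the $(u_y,g)$-path from $y$ stops at $u$.

Up to exchanging $x$ and $y$, one of three situations occurs.
\begin{description}\itemsep0pt
\item[Type I.] No coloring of $G-v$ has a valid pair containing a color of $L_u$.
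\item[Type II.] Some coloring has a valid pair $(\beta,g)$ with $g\in L_u\cap L_x$.
\item[Type III.] Some coloring has a valid pair $(\beta,g)$ with $g\in L_u\sm L_x$. Then $L_x\cap L_u=\emptyset$ by (D1).
\end{description}
In Type I, whenever a valid pair $(\alpha,\alpha')$ exists, both $L_x$ and $L_y$ are disjoint from $L_u$. Indeed, a color $f\in L_x\cap L_u$ would be blocked at $u$ by $\alpha'$, and then $(f,\alpha')$ would be valid by (B2).

\begin{lemma}
Property {\rm($A_3$)} holds.
\end{lemma}

\begin{proof}
Let $j\le c+3$ and $O=C_u\sm\{u_x,u_y\}$, so $|O|\le j-3\le c$. It suffices to show that $|O|=c$, and that $x$, $y$ and the $\theta$-neighbors of $u$ for $\theta\in O$ each see all but at most one color of $L_u$.

In Type I we get $|O|=c$, $L_x=O\cup\{u_y\}$ and $L_y=O\cup\{u_x\}$. For distinct $\theta,\theta'\in O$, both $(\theta,\theta')$ and $(\theta',\theta)$ are valid. A color $f\in L_u$ cannot be blocked by $\theta'$ in both pairs. So the $\theta$-neighbor of $u$ sees $f$.

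In Type II, by (D1) and its symmetric form, every color of $L_x\sm\{g\}$ at $x$, and every color of $L_y\sm\{g\}$ at $y$, blocks all of $L_u\sm\{g\}$. By (B1) and (B2), these are disjoint subsets of $C_u$, each of size at least $c$. Since $|C_u|\le c+2\le2c$, they cover $C_u$ and $|C_u|=c+2$. The claim follows from (B1).

In Type III we get $|O|=c$ and $L_x=O\cup\{u_y\}$. By (D1), $u_y$ dominates, so $y$ sees $L_u\sm\{g\}$. Hence $L_y\sm\{g\}\subseteq O\cup\{u_x\}$, and $L_y$ meets $O$. By (D2), every color of $O$ dominates.
\end{proof}

For ($A_4$), let $c=2$ and $j\ge6$, and let $x,y$ be heavy. Note that $|L_u|\ge35-j$.

\begin{lemma}
In Type I, {\rm($A_4$a)} holds.
\end{lemma}

\begin{proof}
By symmetry we treat only $x$. Fix a coloring of $G-v$ with a valid pair $(\alpha,\alpha')$.

There is a valid pair $(\gamma_0,\theta)$ such that each color of $L_x\sm\{\gamma_0\}$ is absent from some valid pair. If $\alpha'\notin L_x$, take $(\alpha,\alpha')$. Otherwise take $\gamma_0=\alpha'$ and any $\theta\in L_y\sm\{\alpha'\}$, and note that $(\gamma,\alpha')$ is valid for all $\gamma\in L_x\sm\{\alpha'\}$.

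Let $Z$ be the set of vertices $w$ with $d_G(w)\le3$ that are joined to $x$ by an edge with a color in $L_u$. Neither $u$ nor $y$ is in $Z$. Call $w\in Z$ \emph{special} if both $x$ and $w$ see $\theta$. Say that $\gamma\in L_x$ \emph{hits $w$ through $\delta$} if both $x,w$ see $\delta$, it is not the color of $xw$, and the $(\gamma,\delta)$-path from $x$ ends at $w$.

We claim that each $\gamma\in L_x$ is seen by $w$ or hits $w$, except possibly when $\gamma=\gamma_0$ and $w$ is special. Otherwise we can change the color $f$ of $xw$ to $\gamma$. If $\gamma\ne\gamma_0$, a valid pair avoiding $\gamma$ survives while $f\in L_x\cap L_u$, which is impossible in Type I. If $\gamma=\gamma_0$, then before the change $f$ was blocked at $u$ by $\theta$ at $y$, since $w$ missed $\gamma_0$. As $w$ is not special, that path avoids $xw$. So $(f,\theta)$ is valid after the change, again a contradiction.

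Fix two further colors $\gamma_1,\gamma_2\in L_x$. A vertex $w\in Z$ has at most two colors besides that of $xw$, so it sees at most one of $\gamma_0,\gamma_1,\gamma_2$. Discard the at most two vertices hit by $\gamma_1$ or $\gamma_2$ through $\theta$. By the claim, each remaining $w$ is hit by two of $\gamma_0,\gamma_1,\gamma_2$ through a single color $\delta(w)$.

Only three such paths start with a given color, so the colors $\delta(w)$ are distinct. The $\delta(w)$-neighbor of $x$ sees two of $\gamma_0,\gamma_1,\gamma_2$. Hence it has degree at least $3$ and is not in $Z$. Let $z_i$ be the number of vertices of degree $i$ in $Z$. We obtain
\[
z_2+z_3-2\le h(x)-1-z_3 .
\]

Let $a$ be the number of edges of $H-v$ at $x$ with colors in $C_u$. As $L_x\subseteq C_u$, we have $a\le j-4$. As $x$ sees all of $L_u$, we have $z_2=|L_u|-(h(x)-1-a)$. Thus
\[
0\le2z_3\le2h(x)-|L_u|-a .
\]
Since $n_3(x)\le z_3+1+a$, this gives $2n_3(x)\le2h(x)+2j-37$, and so $n_3(x)\le d(x)+j-19$. Finally, either $a\ge1$ or the edge $xu$ of $T$ is fake. In both cases $2d(x)\ge|L_u|+1\ge36-j$.
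\end{proof}

\begin{lemma}
In Types II and III, {\rm($A_4$b)} or {\rm($A_4$c)} holds.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{dom} to the pair $(\beta,g)$, where $|F|\ge k-j\ge23$. Counting also the edges $xv,xu$ of $T$, we get $d(x)\ge|F|+1$. So $x$ is giant.

In Type II, the same argument with a pair $(g,\alpha')$ shows that $y$ is giant. If $u_y\in L_x$, the pair $(u_y,g)$ shows this too. So we may assume Type III, $u_y\notin L_x$ and $j\le7$. We prove ($A_4$c).

Apply Lemma~\ref{release} at $y$ in $G-uv$, allowing also recolorings of $yv$ with colors of $L_u$. The sets $L_x,L_u$ and the color $\beta$ of $vx$ never change. Let $B\subseteq L_u$ be the set of colors taken by $yv$, and let $t$ be the number of fixed edges from $y$ to $2$-vertices. In any member of $\mathcal C$, we write $g$ for the current color of $yv$.

In every member $\beta$ dominates, so by (B2) any color of $L_u$ missed by $y$ can be moved onto $yv$. Hence the colors of $L_u\sm B$ lie on fixed edges other than $yv$. If $|B|\ge2$, then $B\subseteq A$. Fix distinct $\gamma_1,\gamma_2\in L_x\sm\{\beta\}$.

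\medskip\noindent\emph{Claim.} In any member, let $xw$ have color $f\in L_u\sm\{g\}$, where $w\ne y$ and $d_G(w)\le3$. Then $w$ sees exactly three colors $f,\beta,\delta$, where $\delta\in C_x$, and for $i=1,2$ the $(\gamma_i,\delta)$-path from $x$ in $G-v$ ends at $w$.

Indeed, $w$ sees $\beta$. If $xw$ could be recolored $\gamma_i$ in $G-v$, the pair $(\beta,g)$ would stay valid and $uv$ could take $f$. So each $\gamma_i$ is seen by $w$ or is obstructed by a path. As $\beta\notin C_x$, only the stated possibility remains.

\medskip
By the claim, $d(x)\ge(|L_u|-1)+2\ge36-j$. Let $e$ be the number of edges $xw$ of $H$ with $w\notin\{u,v\}$ and color in $C_u$. These colors lie in $C_u\sm(L_x\cup\{u_x\})$, so $e\le j-5$.

For $i=3,4$, let $m_i$ be the number of vertices $w\ne y$ with $d_G(w)=i$ that are joined to $x$ by an edge with a color in $L_u$. If $m_3\le1$, then $n_3(x)\le2+e\le j-3$, which is (c1).

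Assume $m_3\ge2$. In every member the claim applies to some $w$, so neither $\gamma_i$ dominates. By (D1) and (D2), in every member,
\begin{equation}\label{eq:block}
\gamma_1\text{ and }\gamma_2\text{ at }x\text{ block }g\text{ at }y,\qquad\text{and}\qquad L_x\cap L_y=\emptyset .
\end{equation}
There are $h(y)-1+t$ fixed edges at $y$ other than $yv$. At least three have colors in $L_x$. One more has color $u_y$, unless the edge $uy$ of $T$ is fake. Therefore
\begin{equation}\label{eq:q}
|L_u\sm B|\le d(y)+t-5 .
\end{equation}

\noindent\textbf{Case 1.} $|B|\le4$.

By \eqref{eq:q}, $d(y)+t\ge36-j$. The guards are distinct vertices of $H$ other than $v$, so $t\le d(y)-1$. Thus $d(y)\ge15$.

Let $j=6$. The set $L_y\cap C_u$ lies in $C_u\sm(L_x\cup\{u_y\})$, which has at most one color. So $|B|\ge2$ and $L_y\subseteq A$. Then every guard has degree at least $4$, and $n_3(y)\le d(y)-t\le2d(y)-30$. This is (c2).

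\medskip\noindent\textbf{Case 2.} $|B|\ge5$.

The guards see all of $B$. By \eqref{eq:block}, so do the $\gamma_1$- and $\gamma_2$-neighbors of $y$. These two are not guards, because their paths with colors of $B$ end at $x$. None of these $t+2$ vertices is small or equal to $u$, and $u$ is not small. Hence
\begin{equation}\label{eq:t}
t\le b(y)-3 .
\end{equation}

For any two colors of $L_u$ there is a member in which $g$ differs from both. So the claim applies to all edges at $x$ with colors in $L_u$, and $d(x)\ge|L_u|+2+e\ge37-j+e$.

Call an edge $xw$ with color in $L_u$ \emph{full} if $w$ sees $\beta,\gamma_1,\gamma_2$. Each edge at $x$ with color in $B$ is full, by \eqref{eq:block} and because $\beta$ dominates.

At most one full edge leads to a vertex $w\ne y$ with $d_G(w)=4$. Otherwise, exchange the colors $f,f'$ of two such edges in $G-v$, in a member with $g\notin\{f,f'\}$. By Lemma~\ref{moves}(b), $uv$ could then take $f$.

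The claim attaches a color $\delta$ to each of the $m_3$ vertices of degree $3$. These colors are distinct, since each path has one other end. None lies in $B$: in a member with $g=\delta$, the $(\gamma_1,\delta)$-path from $x$ ends at $y$. Each $\delta$-neighbor of $x$ sees $\gamma_1$ and $\gamma_2$. So at most $e+1$ of these colors lie in $C_u$, and the others lie on full edges.

Thus the edges at $x$ with colors in $L_u\sm B$ include three disjoint sets: $m_3$ edges to vertices of degree $3$, at least $m_3-e-1$ full edges, and at least $m_4-1$ non-full edges to vertices of degree $4$. Hence $2m_3+m_4\le|L_u\sm B|+e+2$. With \eqref{eq:q} and \eqref{eq:t},
\[
2n_3(x)+n_4(x)\le2+2e+2m_3+m_4\le d(y)+b(y)+3e-4 .
\]
This is (c3).
\end{proof}

\subsection{Property ($A_5$)}

Let $v,u,p,x,y$ be as in ($A_5$). The case $c=4$ is excluded by a known lemma.

\begin{lemma}[Wang and Zhang \cite{WZ16}]\label{wz}
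Let $G$ have maximum degree $\Delta\le k-2$. Suppose $a'(G)>k$ and every proper subgraph of $G$ has an acyclic edge $k$-coloring. Let $d_G(v)=4$, let $u\in N_G(v)$, and let $S=\sum_{w\in N_G(v)}d_G(w)$. If $d_G(u)\le k-\Delta$, then $S\ge2k+4$. If $d_G(u)\le k-\Delta+1$ and $uv$ lies in two triangles, then $S\ge2k+5$.
\end{lemma}

If $c=4$, then $S\le d_G(u)+7+2(k-4)=2k-1+d_G(u)$. This contradicts Lemma~\ref{wz} when $d_G(u)\le4$. It also does so when $d_G(u)=5$, since all edges of $T$ at $u$ are then real and $uv$ lies in two triangles.

So $c=2$. Valid pairs are defined as in Section 3.3. Given a valid pair, a color of $L_u$ or $L_p$ is \emph{admissible} at that vertex if it is not in the pair and is not blocked by either color of the pair. Put $M=L_u\cap L_p$, so $|M|\ge k-10\ge24$. By (B1), a color of $M$ at one of $u,p$ blocks nothing at the other.

\begin{lemma}
The first assertion of {\rm($A_5$a)} and both assertions of {\rm($A_5$b)} hold.
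\end{lemma}

\begin{proof}
In every coloring of $G-uv$, the vertices $u$ and $v$ have a common color. Suppose that in some coloring they have exactly one. By Lemma~\ref{dom}, with $|F|\ge28$, some $z\in\{x,y\}$ and some neighbor $z'\ne z$ of $u$ are giant. This gives both assertions of (b). In (a), either $\{z,z'\}=\{x,y\}$, or $z'$ is a third heavy neighbor of $u$ that is not poor, so that $u$ is generous. We may therefore assume:
\begin{equation}\label{eq:two}
u\text{ and }v\text{ have at least two common colors in every coloring of }G-uv .
\end{equation}

Choose a coloring of $G-v$ and a valid pair $(\alpha,\alpha')$ that extend to $G-uv$, so as to maximize the number $N$ of colors of $L_u$ admissible at $p$.

\medskip\noindent\textbf{Case 1.} $N\le1$.

Give $vp$ an admissible color $a$, taken from $L_u$ if $N=1$. Each $f\in M\sm\{a,\alpha,\alpha'\}$ is blocked by the pair at both $u$ and $p$. By (B2), each of $\alpha,\alpha'$ blocks it at one of these vertices. Hence $\alpha,\alpha'\notin M$, and for every $f\in M\sm\{a\}$ the $f$-neighbor of $x$ sees $\alpha$.

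Suppose two of these neighbors are $2$-vertices. Apply Lemma~\ref{moves}(a) in $G-uv$ to remove one such color $f$ from $x$. Then $\alpha'$ must block $f$ at $u$, so $f$ becomes admissible at $p$. This contradicts the choice of $N$.

So at least $22$ edges of $H-v$ at $x$ have colors in $M$. In $T$, the vertex $x$ is also adjacent to $v$ and to $u$ or $p$. Hence $x$ is giant, and likewise so is $y$.

\medskip\noindent\textbf{Case 2.} $N\ge2$.

Consider any coloring of $G-v$ with a valid pair $(\alpha,\alpha')$ for which two colors $g,g'\in L_u$ are admissible at $p$. By \eqref{eq:two}, $\alpha,\alpha'\in C_u$. Every color of $L_u$ is blocked at $u$ by the pair, since one of $g,g'$ can still be used at $p$.

\emph{Claim.} If $z\in\{x,y\}$ and $L_z\cap L_u\ne\emptyset$, then $z$ is giant.

Say $f\in L_x\cap L_u$, and assume $g\ne f$. The color $f$ is blocked at $u$ by $\alpha'$, so $(f,\alpha')$ is valid. By \eqref{eq:two}, no color of $L_u$ is admissible at $p$ for this pair.

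Let $f'\in M\sm\{f\}$. It is blocked at $u$ by $\alpha$ or $\alpha'$, and at $p$ by $f$ or $\alpha'$. Since $\alpha'$ cannot do both, the $f'$-neighbor $w$ of $x$ exists and sees $\alpha$ or $f$. Suppose $w$ is a $2$-vertex.
\begin{itemize}\itemsep0pt
\item If $w$ sees $\alpha$, then $\alpha'$ blocks $f'$ at $p$. Recolor $xw$ with $f$. Then $vx,vy,vp,vu$ can take $\alpha,\alpha',g,f'$, which colors $G$.
\item If $w$ sees $f$, then $\alpha'$ blocks $f'$ at $u$. Recolor $xw$ with $\alpha$. Then $vx,vy,vp$ can take $f,\alpha',f'$, contrary to \eqref{eq:two}.
\end{itemize}
In both cases the $(\alpha',f')$-path from $y$ avoids $w$ and is unchanged. Hence $h(x)\ge(|M|-1)+1\ge24$, which proves the claim.

\smallskip
Suppose $u$ is not generous, and let $z\in\{x,y\}$ be adjacent to $u$ in $T$. We show that $z$ is giant, which gives the first assertions of (a) and (b). By the claim we may assume $L_z\subseteq C_u$. Then $u$ is a $5$-vertex with exactly three neighbors outside $\{v,z\}$, and the edges to them carry the colors of $L_z$. Two of these neighbors are light, and they both miss some $f\in L_u\sm\{g,g'\}$.

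Since $f$ is blocked at $u$ by the pair, Lemma~\ref{moves}(c) lets us recolor one of the two edges with $f$. The pair stays valid and $g,g'$ stay admissible at $p$. Now $L_z\cap L_u\ne\emptyset$, and the claim applies.

Finally, consider the second assertion of (b), and suppose $y$ is not giant. By the claim, $L_y=C_u$. So $ux,uw,up\in E(G)$, $w\ne y$, and $|M|\ge k-6\ge28$.

Let $f\in M\sm\{g,g'\}$. By the claim, $up$ cannot be recolored $f$. So one path from $u$ with color $f$ obstructs this recoloring, and another blocks $f$ at $u$. These two paths start along $ux$ and $uw$, in some order. Hence $w$ sees $f$, and if the $f$-neighbor of $w$ is a $2$-vertex, then its other color is that of $uw$.

Suppose there are two such $2$-vertices. Color $vx,vy,vp$ with $\alpha,\alpha',g$, and apply Lemma~\ref{moves}(a) at $w$ with a color other than $g'$. Both $g$ and $g'$ stay admissible at $p$, but $w$ now misses some $f\in M\sm\{g,g'\}$. This contradicts the previous paragraph. Hence $h(w)\ge25$, and $w$ is giant.
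\end{proof}

\begin{lemma}
The second assertion of {\rm($A_5$a)} holds.
\end{lemma}

\begin{proof}
Suppose $u$ and $p$ are small and neither is generous. Then $|M|\ge26$. Define $p_x,p_y$ like $u_x,u_y$.

Let $w\in\{u,p\}$. Its neighbors outside $\{v,x,y\}$ are at most two light vertices, or a single poor vertex. We claim that a valid pair blocks at most $20$ colors at $w$ by paths starting toward these neighbors. For light neighbors this is clear.

For a poor neighbor $q$, the second edge of such a path leads to one of at most $10$ vertices of $H$, or to a $2$-vertex whose other edge has the color of $wq$. The far ends of these other edges are distinct. By ($A_1$) they are neighbors of $q$ in $H$, and they differ from the unmarked vertex $w$. So there are at most $10$ of them, and the claim follows.

In particular, if a valid pair $(\alpha,\alpha')$ has $\alpha\ne p_y$ and $\alpha'\ne p_x$, then at least four colors of $M$ are admissible at $p$. Consequently,
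\begin{equation}\label{eq:good}
\text{no color is admissible at $u$ for a valid pair with $\alpha\ne p_y$ and $\alpha'\ne p_x$.}
\end{equation}

Take a coloring of $G-uv$. By the same count, some $f\in M$ is unused at $v$ and is blocked at $u$ by a path starting along $ux$ or $uy$. If $u$ has two neighbors outside $\{v,x,y\}$, we can choose $f$ to be missed by both. By symmetry, assume that $u_y$ at $x$ blocks $f$. Then $u_y\in L_x$ and $f\notin L_x\cup L_y$.

If $u$ has two such neighbors, recolor one of the edges to them with $f$ in $G-v$, by Lemma~\ref{moves}(c). In either case there is now a color $o$ with
\[
(L_x\cup L_y)\cap C_u\subseteq\{u_x,u_y,o\}.
\]
For $f'\in L_u\cap L_y$, the $(u_y,f')$-path from $u$ is the single edge $uy$. The analogous statement holds for $x$. Using this and (B1), we find three cases.
\begin{itemize}\itemsep0pt
\item If $L_y\cap L_u$ contains two colors $f_1,f_2$, name them so that $f_1\ne p_x$. Then $(u_y,f_1)$ is valid and $f_2$ is admissible at $u$.
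\item Otherwise $L_y=\{u_x,o,f_1\}$ with $f_1\in L_u$. If $o\in L_x$, then $o\ne p_x$, the pair $(u_y,o)$ is valid, and $f_1$ is admissible at $u$.
\item If instead $o\notin L_x$, then $L_x\cap L_u$ contains two colors $f_2,f_3$; name them so that $f_2\ne p_y$. Then $(f_2,u_x)$ is valid and $f_3$ is admissible at $u$.
\end{itemize}
Since $u_y\ne p_y$ and $u_x\ne p_x$, each case contradicts \eqref{eq:good}.
\end{proof}

Thus $G$ satisfies ($A_1$)--($A_5$), and the proofs of Theorems \ref{thm1} and \ref{thm2} are complete.

\section{Conclusions}

We have proved the AECC for planar graphs with $\Delta\ge32$, and the bound $\Delta+4$ for planar graphs with $\Delta\ge21$. In the discharging, every heavy vertex first pays at most $\frac12$ per face. The recoloring arguments then show that a vertex which must pay substantially more to one neighbor has few other neighbors to support.

The full conjecture for planar graphs is beyond this argument. Lemma~\ref{target} needs several colors that are missed by all but one neighbor of a small vertex. For a $5$-vertex whose neighbors have degrees $6,6,7,7,7$, counting guarantees enough such colors only when $k\ge23$. Smaller maximum degrees therefore seem to need a different way of extending a coloring.

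\end{document}
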